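\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ind{\mathbf{1}}

\title{\Large\bf A nearly optimal congestion bound for proportional fairness at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary number of flows in a network of $J$ links whose capacity is shared according to proportional fairness. If every link has load at most $\rho<1$, the insensitive allocations used to approximate proportional fairness hold at most $J/(1-\rho)$ flows on average. For proportional fairness itself, this order has been known for special topologies and in the heavy-traffic limit of a fixed network. The standard bound that holds at every load is $R/(1-\rho)$, where the number of routes $R$ can be exponential in $J$. For Poisson arrivals and exponential sizes, we prove that the mean number of flows is at most $J/(1-\rho)$ times a polylogarithmic factor, for every topology and every load. The bound does not involve $R$. It remains true with $J$ replaced by the rank of the routing matrix, and it extends to weighted proportional fairness. It follows from a general inequality for systems in which the reciprocal service rates of the flows are confined to a low-dimensional linear space.
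\end{abstract}

\section{Introduction}\label{sec:intro}

In the flow-level model of a data network \cite{MR}, documents arrive at random on a collection of routes, and the transfers in progress share the capacities of the links that they cross. The most studied sharing rule is \emph{proportional fairness} \cite{Kelly}, which maximizes the sum of the logarithms of the transfer rates. The same rule is used to divide processors and memory among the jobs of a computing cluster \cite{BR}. With exponential document sizes, it is stable whenever each link $l=1,\dots,J$ has load $\rho_l<1$ \cite{BM,dVLK}.

Congestion is much harder to quantify than stability, because the stationary distribution is explicit only for a few topologies. The usual remedy is to study an \emph{insensitive} allocation in its place, either \emph{balanced fairness} or the \emph{store-and-forward} allocation \cite{BP03}. For both of these, the stationary number of flows $N$ satisfies
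\begin{equation}\label{eq:sf}
\E N\le\sum_{l=1}^J\frac{\rho_l}{1-\rho_l}\le\frac{J}{1-\rho},\qquad \rho:=\max_l\rho_l,
\end{equation}
however many routes there are \cite{BP04}. The substitution is supported by numerical comparisons \cite{BMPV}, and by limit theorems that relate the allocations when the number of flows is large \cite{Mas,Walton}. These results leave open whether proportional fairness obeys a bound of the order \eqref{eq:sf}.

The closest earlier results concern heavy traffic. Kang, Kelly, Lee and Williams \cite{KKLW} found a diffusion limit with a product-form stationary law, and Shah, Tsitsiklis and Zhong \cite{STZ14} justified its use in steady state. Wang, Maguluri, Srikant and Ying \cite{WMSY} obtained bounds whose leading term is proportional to $J/(1-\rho)$, allowing weights and a class of phase-type sizes. In all of these works the network is fixed while $\rho\to1$, and the error terms depend on the network. At a given load, the best general estimate that we know is $R/(1-\rho)$, where $R$ is the number of routes. It comes from the quadratic Lyapunov function of \cite{BM}. The gap is large: an $m\times m$ crossbar has $2m$ links and $m^2$ routes. The same gap between $m$ and $m^2$ is the subject of the queue-size scaling problem for switches \cite{STZ11}, for which Shah, Walton and Zhong \cite{SWZ} designed a policy that emulates the store-and-forward allocation.

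We close this gap for proportional fairness, up to logarithmic factors. There are two results. Theorem \ref{thm:price} concerns any system in which a flow of class $r$ leaves at rate $1/q_r$, where the state-dependent vector of \emph{prices} $q$ stays in a linear space of dimension $d$. It shows that the mean number of flows exceeds $\sum_r\lambda_r\E q_r$, where $\lambda_r$ is the arrival rate of class $r$, by at most $d$ times a polylogarithmic factor. Theorem \ref{thm:pf} deduces that under proportional fairness
\[
\E N\le \frac{CJ}{1-\rho}\,\log^8\Big(e+\frac{\Gamma J}{1-\rho}\Big).
\]
Here $C$ is an absolute constant, and $\Gamma$ is at most $J$ times the ratio of the longest to the shortest mean transfer time in an otherwise empty network. We do not remove the logarithm, and we do not obtain the link-by-link sum in \eqref{eq:sf}.

The proof compares the real flows with virtual ones, which experience the prices without affecting them. Fluctuating prices shorten the mean stay of a virtual flow. The same fluctuations can lengthen the stay of a real flow, because they are correlated with its presence. We show that, apart from a term of order $d$ times logarithms, the first effect pays for the second. Several of the tools are borrowed. We use the Poisson product formula for the exponential of an integral \cite{BPRF} to replace a price path by a few samples, in the spirit of Maurey's empirical method \cite{Pisier}. We also use a weighted union bound with a quadratic offset, as in statistical learning \cite{BC,LRS}.

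Section \ref{sec:prelim} introduces the model and its prices. The two theorems are stated and discussed in Section \ref{sec:main}, and Section \ref{sec:ex} contains examples. Section \ref{sec:concl} lists the questions that remain, and the Appendix contains the proofs.

\section*{Notation}

We write $\N_0$ and $\R_+$ for the nonnegative integers and reals, and $a\wedge b$ and $a\vee b$ for the minimum and maximum of $a$ and $b$. For a vector $v$ we put $\|v\|=\max_r|v_r|$. The letter $C$ denotes an absolute constant whose value may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{A bandwidth-sharing network}

There are $J$ links, with capacities $c_l>0$, and $R$ classes of flows. Flows of class $r$ arrive as a Poisson process of rate $\lambda_r>0$ and have exponential sizes of mean $1/\mu_r$. All arrival processes and sizes are independent. One unit of bandwidth given to class $r$ uses $A_{lr}\ge0$ units of link $l$, and the matrix $A$ has no zero column. Put
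\[
a_{lr}=\frac{A_{lr}}{\mu_rc_l},\qquad \rho_l=\sum_r a_{lr}\lambda_r,\qquad \rho=\max_l\rho_l,\qquad \Lambda=\sum_r\lambda_r .
\]
We assume throughout that $\rho<1$.

The state $n\in\N_0^R$ lists the number of flows of each class, and $N=\sum_rn_r$. We describe an allocation by its \emph{completion rates}: $x_r$ is $\mu_r$ times the bandwidth of class $r$, which is divided equally among the flows of that class. Given weights $w_r\in(0,1]$, \emph{weighted proportional fairness} sets $x_r(n)=0$ when $n_r=0$ and chooses the other rates to
\begin{equation}\label{eq:pf}
\text{maximize }\sum_{r:\,n_r>0}w_rn_r\log x_r\quad\text{subject to}\quad\sum_ra_{lr}x_r\le1\ \text{ for all }l .
\end{equation}
Ordinary proportional fairness is the case $w_r\equiv1$. The state is a Markov chain with generator
\begin{equation}\label{eq:gen}
\mathbb{A}F(n)=\sum_r\lambda_r\big(F(n+e_r)-F(n)\big)+\sum_rx_r(n)\big(F(n-e_r)-F(n)\big),
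\end{equation}
where $e_r$ is the $r$-th unit vector. The chain is irreducible and does not explode.

\subsection{Prices}\label{sec:prices}

For each $n$, fix a vector $p(n)\in\R_+^J$ of Lagrange multipliers for \eqref{eq:pf}, with $p(0)=0$. Define the \emph{price} of class $r$ by
\begin{equation}\label{eq:q}
q_r(n)=\frac1{w_r}\sum_la_{lr}p_l(n).
\end{equation}
This definition applies to all classes, including those with no flow present. The optimality conditions give $x_r(n)=n_r/q_r(n)$ whenever $n_r>0$. Thus each flow of class $r$ leaves at rate $1/q_r(n)$. Complementary slackness and \eqref{eq:q} give
\begin{equation}\label{eq:ident}
W(n):=\sum_rw_rn_r=\sum_lp_l(n),\qquad\qquad \sum_rw_r\lambda_rq_r(n)=\sum_l\rho_lp_l(n).
\end{equation}

\subsection{The bound by the number of classes}\label{sec:classical}

We recall the standard stability argument. Let $F(n)=\sum_rw_rn_r^2/\lambda_r$. By \eqref{eq:ident} and the inequality $1-y\le 1/y-1$ for $y>0$,
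\begin{align*}
\mathbb{A}F(n)&=2\sum_rw_rn_r\Big(1-\frac{x_r(n)}{\lambda_r}\Big)+\sum_rw_r\Big(1+\frac{x_r(n)}{\lambda_r}\Big)\\
&\le-2(1-\rho)W(n)+\sum_rw_r\Big(1+\frac{x_r(n)}{\lambda_r}\Big).
\end{align*}
The rates $x_r(n)$ are bounded. By the Foster--Lyapunov criterion \cite{MT}, the chain is positive recurrent, $\E W<\infty$ in stationarity, and the last expression has nonnegative stationary mean. Since $\E x_r=\lambda_r$, this gives
\begin{equation}\label{eq:classical}
\E W\le\frac{\sum_rw_r}{1-\rho}\le\frac{R}{1-\rho}.
\end{equation}
Our proofs use only the finiteness of $\E W$.

\section{Main Results}\label{sec:main}

The first result does not depend on the optimization problem \eqref{eq:pf}. It applies to any chain with generator \eqref{eq:gen} that has the following properties.

\begin{assumption}\label{ass}
There is a map $q:\N_0^R\to\R_+^R$ such that:
\begin{itemize}
\item[(A)] If $n_r>0$, then $q_r(n)>0$ and $x_r(n)=n_r/q_r(n)$. If $n_r=0$, then $x_r(n)=0$.
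\item[(B)] All the vectors $q(n)$ lie in one linear subspace $V\subset\R^R$ of dimension $d$.
\item[(C)] The chain is positive recurrent, and $\E\|q\|<\infty$ under its stationary law.
\end{itemize}
\end{assumption}

No continuity or monotonicity of $q$ is required. From now on, all expectations refer to the stationary chain.

\begin{theorem}[Price Inequality]\label{thm:price}
Under Assumption \ref{ass}, for all weights $w_r\in[0,1]$,
\begin{equation}\label{eq:price}
\sum_rw_r\,\E n_r\le\sum_rw_r\lambda_r\,\E q_r+C\,d\;\E\log^8\big(e+\Lambda\|q\|\big).
\end{equation}
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

Two special cases explain the two terms on the right. If the prices are constant, the classes are independent infinite-server queues and $\E n_r=\lambda_rq_r$. At the other extreme, take $d$ independent processor-sharing queues of load $\rho$, so that $q_r=n_r/\mu_r$. Then $\sum_r(\E n_r-\lambda_r\E q_r)=d\rho$, so a term of order $d$ is needed.

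Under proportional fairness, \eqref{eq:ident} shows that the first term on the right of \eqref{eq:price} is at most $\rho$ times the left side. This leads to our second result.

\begin{theorem}[Congestion Bound]\label{thm:pf}
Consider weighted proportional fairness with $\rho<1$. Let $d\le J$ be the rank of $A$, and put
\[
\Gamma=\Lambda\max_{l,r}\frac{a_{lr}}{w_r},\qquad L=\log\Big(e+\frac{\Gamma d}{1-\rho}\Big).
\]
Then
\begin{equation}\label{eq:main}
\sum_l(1-\rho_l)\,\E p_l\le C\,d\,L^8\qquad\text{and}\qquad\sum_rw_r\,\E n_r\le\frac{C\,d\,L^8}{1-\rho}.
\end{equation}
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

The parameter $\Gamma$ does not hide a dependence on $R$. Suppose that $w_r\equiv1$, and let $t_r=\max_la_{lr}$ be the mean transfer time of a class $r$ flow that is alone in the network. Since $\sum_r\lambda_rt_r\le\sum_l\rho_l\le J$, we have
\[
\Gamma\le J\,\frac{\max_rt_r}{\min_rt_r}.
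\]
For example, with unit capacities, unit mean sizes and a $0$--$1$ matrix $A$,
\[
\E N\le\frac{CJ}{1-\rho}\,\log^8\Big(\frac{2J}{1-\rho}\Big),
\]
even if all $2^J-1$ possible routes carry traffic. A network of $J$ independent links has $\E N=J\rho/(1-\rho)$. Hence, for $\rho\ge1/2$, the dependence on $J$ and $\rho$ is optimal apart from the logarithm.

\begin{remark}
Theorem \ref{thm:pf} also covers sizes that are finite mixtures of exponentials. It suffices to split each class according to the components of the mixture. This repeats columns of $A$, so it changes neither the rank nor the bandwidth of any flow. The size distributions then affect the bound only through $\rho$ and $\Gamma$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{A crossbar}

Take $m$ input links and $m$ output links of unit capacity, with one class for each input--output pair. Let the mean sizes and the weights equal one. Suppose that every input has load $\rho\in[1/2,1)$ and that every output has load at most $\rho$. The traffic matrix is otherwise arbitrary.

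Under any feasible allocation $x(n)$, the number of flows at an input stochastically dominates an M/M/1 queue of load $\rho$. Since $d\le2m$ and $\Gamma\le m$, proportional fairness satisfies
\[
\frac{m\rho}{1-\rho}\le\E N\le\frac{Cm}{1-\rho}\,\log^8\Big(\frac{2m}{1-\rho}\Big).
\]
It is therefore within a polylogarithmic factor of the best allocation, however $m$ and $\rho$ are related. The bound \eqref{eq:classical} loses a factor of order $m$. This example concerns flows that share the ports continuously. We make no claim about the slotted switch of \cite{STZ11}.

\subsection{Balanced fairness is not an upper bound}

One might hope to prove \eqref{eq:sf} for proportional fairness by showing that it never holds more flows on average than balanced fairness. The following example rules this out.

Take two links, of capacities $3$ and $2$. Class $1$ uses the first link, has mean size $1/3$ and arrives at rate $9\eta$. Class $2$ uses both links, has mean size $2$ and arrives at rate $\eta$. When only one class is present, both rules give it the same completion rate, which is $9$ for class $1$ and $1$ for class $2$. In the state $(1,1)$, proportional fairness gives the bandwidths $(3/2,3/2)$ and balanced fairness gives $(9/5,6/5)$. The completion rates $(x_1,x_2)$ in that state are therefore $(9/2,3/4)$ and $(27/5,3/5)$ respectively.

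Let $\eta\to0$. Both rules saturate a link in every nonzero state, so $N$ is dominated by an M/M/1 queue of load $O(\eta)$. States with three or more flows thus contribute $O(\eta^3)$ to every quantity below. Up to errors of this order, the balance equations for the stationary law $\pi$ give
\[
\pi(2,0)=\pi(0,2)=\eta^2,\qquad \pi(1,1)=\frac{10\eta^2}{x_1+x_2}.
\]
To the same accuracy, equality of the arrival and departure rates of each class gives
\[
\P(n_1>0,n_2=0)=\eta-\frac{x_1}{9}\pi(1,1),\qquad \P(n_1=0,n_2>0)=\eta-x_2\,\pi(1,1).
\]
Hence
\[
\E N=2\eta+2\eta^2+\frac{10\,(2-x_1/9-x_2)}{x_1+x_2}\,\eta^2+O(\eta^3).
\]
The fraction equals $10/7$ for proportional fairness and $4/3$ for balanced fairness. For small $\eta$, proportional fairness is strictly more congested.

\section{Conclusion}\label{sec:concl}

Up to logarithmic factors, the mean congestion under proportional fairness is bounded by the number of linearly independent capacity constraints divided by $1-\rho$. This holds at every load and for any number of routes (Theorem \ref{thm:pf}). The reason is that prices confined to a space of dimension $d$ can adapt to the flows present only to a limited extent (Theorem \ref{thm:price}).

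Three questions remain. The first is whether the factor $L^8$ can be removed; we have not tried to optimize the exponent. The second is whether each link satisfies its own bound on $\E p_l$, of order $1/(1-\rho_l)$. The third is to treat general size distributions, since our argument uses the lack of memory of the exponential law.

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We count the flows present at time $0$ according to their ages. For $k\in\N_0$, put
\[
\sigma_k=2^k,\qquad\tau_k=K(k+1)2^k,\qquad I_k=[-\tau_{k+1},-\tau_k),\qquad\chi_k(x)=\frac{\sigma_k}{x\vee\sigma_k}.
\]
Here $K\ge48$ is a multiple of $24$. It is an absolute constant, chosen in the proof of Proposition \ref{prop:virtual}. Note that $2\tau_k\le\tau_{k+1}\le4\tau_k$. For a path $q:\R\to\R_+$, define
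\begin{equation}\label{eq:G}
G_k(q)=\int_{I_k}\exp\Big(-\int_s^0\frac{du}{q(u)\vee\sigma_k}\Big)ds .
\end{equation}
This is the mass left at time $0$ from virtual flows that arrive at unit rate during $I_k$ and leave at rate $1/(q\vee\sigma_k)$.

The first proposition bounds the total virtual mass by the mean price, with a saving that controls the fluctuations of the price on every scale.

\begin{proposition}\label{prop:virtual}
The constant $K$ can be chosen so that the following holds. Let $(q(t))_{t\in\R}$ be a nonnegative stationary process with $\E q(0)<\infty$, whose paths are right-continuous step functions with finitely many jumps in bounded intervals. Then there are numbers $\delta_k\ge0$ such that
\begin{equation}\label{eq:v1}
\sum_{k\ge0}\E G_k(q)+\frac1{20}\sum_{k\ge0}\delta_k\le\E q(0)+C
\end{equation}
and, for all $k$ and all $t\ge0$,
\begin{equation}\label{eq:v2}
\E\big(\chi_k(q(t))-\chi_k(q(0))\big)^2\le\Big(2+\frac t{\sigma_k}\Big)^2\frac{\delta_k}{\sigma_k}.
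\end{equation}
\end{proposition}

\begin{proof}
Put $Q=q\vee1$. Since $\sigma_k\ge1$, replacing $q$ by $Q$ changes neither $G_k(q)$ nor $\chi_k(q)$.

\medskip\noindent\emph{Step 1: an auxiliary process.}
Consider the differential equation
\begin{equation}\label{eq:ode}
\dot f=1-\Big(\frac fQ\wedge3\Big),
\end{equation}
and let $\dot f$ always denote its right side. For a nonnegative solution, define
\[
\psi:=Q-f-f\dot f=\begin{cases}(Q-f)^2/Q,&f\le3Q,\\ Q+f,&f>3Q.\end{cases}
\]
This is a continuous nonnegative function of $(Q,f)$. In both cases,
\begin{equation}\label{eq:psi}
\frac{(Q-f)^2}{Q\vee f}\le\psi\qquad\text{and}\qquad f\dot f^2\le4\psi .
\end{equation}

Let $f^T$ be the solution with $f^T(-T)=0$, and let $\psi^T$ be the corresponding process. The solutions are nonnegative and nondecreasing in $T$. Since $\int_0^Tf^0\dot f^0\,dt\ge0$, we have $\int_0^T(f^0+\psi^0)\,dt\le\int_0^TQ\,dt$. By stationarity,
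\[
\frac1T\int_0^T\E\big[f^t(0)+\psi^t(0)\big]dt\le\E Q(0).
\]
Let $f=\lim_{T\to\infty}f^T$. By monotone convergence $f(0)$ is integrable. The right side of \eqref{eq:ode} is bounded and Lipschitz for $f\ge0$, so $f$ is finite and solves \eqref{eq:ode} on $\R$. The pair $(Q,f)$ is stationary, and $f\ge1$ because $\dot f^T\ge1-f^T$. Fatou's lemma gives
\begin{equation}\label{eq:energy}
\E f(0)+\Delta\le\E Q(0),\qquad\text{where }\Delta:=\E\psi(0).
\end{equation}

\noindent\emph{Step 2: fluctuations.}
With all processes evaluated at time $0$, define
\[
\delta_k=\sigma_k\,\E\big(\chi_k(Q)-\chi_k(f)\big)^2+\sigma_k^5\,\E\big[\dot f^2f^{-4}\,\ind_{\{f>\sigma_k\}}\big].
\]
For $0<x\le y$ we have $0\le\chi_k(x)-\chi_k(y)\le\ind_{\{\sigma_k<y\}}(y-x)/y$. Summing geometric series and using \eqref{eq:psi}, we get
\begin{equation}\label{eq:sumdelta}
\sum_k\delta_k\le2\,\E\frac{(Q-f)^2}{Q\vee f}+2\,\E[f\dot f^2]\le10\Delta .
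\end{equation}
The time derivative of $\chi_k(f)$ is $-\sigma_k\dot ff^{-2}\ind_{\{f>\sigma_k\}}$ almost everywhere. Hence $\chi_k(f(t))-\chi_k(f(0))$ has $L^2$ norm at most $t(\delta_k/\sigma_k^3)^{1/2}$. At each of the times $0$ and $t$, the difference $\chi_k(Q)-\chi_k(f)$ has $L^2$ norm at most $(\delta_k/\sigma_k)^{1/2}$. The triangle inequality gives \eqref{eq:v2}.

\medskip\noindent\emph{Step 3: comparison of the virtual mass with $f$.}
Define
\[
\kappa=\frac1Q\wedge\frac3f,\qquad\kappa_k=\kappa\wedge\frac1{\sigma_k},\qquad S(s,t)=e^{-\int_s^t\kappa},\qquad S_k(s,t)=e^{-\int_s^t\kappa_k}.
\]
Equation \eqref{eq:ode} reads $\dot f=1-\kappa f$. Variation of constants gives
\begin{equation}\label{eq:mass}
\int_{-\infty}^uS(s,u)\,ds\le f(u).
\end{equation}
Since $\kappa_k\le1/(Q\vee\sigma_k)$, it follows that
\begin{equation}\label{eq:GX}
\sum_kG_k(q)\le f(0)+\sum_kX_k,\qquad X_k:=\int_{I_k}\big(S_k(s,0)-S(s,0)\big)ds .
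\end{equation}
We use the identity
\[
S_k(s,0)-S(s,0)=\int_s^0S(s,u)\,\big(\kappa(u)-\kappa_k(u)\big)\,S_k(u,0)\,du.
\]
Integrating over $s\in I_k$ and applying \eqref{eq:mass}, we obtain
\[
X_k\le\int_{-\tau_{k+1}}^0f(u)\,\big(\kappa(u)-\kappa_k(u)\big)\,S_k(u,0)\,du .
\]
At any time when $\kappa>\kappa_k$, we have $\kappa_k=1/\sigma_k$, $f<3\sigma_k$ and $f\kappa\le3=3\sigma_k\kappa_k$. Also $\int_{-\infty}^0\kappa_k(u)S_k(u,0)\,du\le1$. Therefore $X_k\le3\sigma_k\ind_{B_k}$, where
\[
B_k=\{f(u)<3\sigma_k\text{ for some }u\in[-\tau_{k+1},0]\}.
\]
On the other hand $X_k\le3\tau_ke^{-H_k}$, where $H_k=\int_{-\tau_k}^0\kappa_k(u)\,du$. The geometric mean of these two bounds gives
\begin{equation}\label{eq:X}
X_k\le3K^{-1/2}\,\tau_k\,e^{-H_k/2}\,\ind_{B_k}.
\end{equation}

\noindent\emph{Step 4: summation of the errors.}
Let $y_k=K(k+1)/24$. We claim that for every integer $y\ge1$,
\begin{equation}\label{eq:claim}
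\sum_{k:\,y_k\ge y}\tau_k\,\P(B_k,\ H_k<y)\le C_0\,y^3\Delta,
\end{equation}
where $C_0$ does not depend on $K$.

Fix $y$ and put $\ell_k=\tau_k/(8y)$. If $y_k\ge y$, then $\ell_k\ge3\sigma_k$. We split the event $B_k\cap\{H_k<y\}$ into the part $E_k'$ on which $f\ge2\ell_k$ somewhere in $[-\tau_{k+1},0]$, and the remaining part $E_k''$.

On $E_k'$, the path $f$ crosses $(\ell_k,2\ell_k)$ during $[-\tau_{k+1},0]$. By the Cauchy--Schwarz inequality,
\[
\int_{-\tau_{k+1}}^0f\dot f^2\,\ind_{\{\ell_k<f<2\ell_k\}}\,du\ge\frac{\ell_k^3}{\tau_{k+1}} .
\]
Markov's inequality and stationarity give
\[
\tau_k\P(E_k')\le\frac{\tau_k\tau_{k+1}^2}{\ell_k^3}\,\E\big[f\dot f^2\ind_{\{\ell_k<f<2\ell_k\}}\big]\le16(8y)^3\,\E\big[f\dot f^2\ind_{\{\ell_k<f<2\ell_k\}}\big].
\]
The intervals $(\ell_k,2\ell_k)$ are disjoint. By \eqref{eq:psi}, the sum over $k$ is at most $64(8y)^3\Delta$.

On $E_k''$, the condition $H_k<y$ forces $1/\kappa_k=Q\vee(f/3)\vee\sigma_k$ to exceed $4\ell_k$ on at least half of $[-\tau_k,0]$. Neither $f/3$ nor $\sigma_k$ is that large, so $Q>4\ell_k>2f$ at those times. By Markov's inequality,
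\[
\P(E_k'')\le2\,\P\big(\tau_k<2yQ(0),\ Q(0)>2f(0)\big).
\]
The sum of those $\tau_k$ that are less than $2yQ$ is at most $4yQ$. Moreover $Q\le4\psi$ when $Q>2f$. Hence $\sum_k\tau_k\P(E_k'')\le32y\Delta$, and \eqref{eq:claim} follows.

Now insert the bound
\[
e^{-H_k/2}\le e^{-y_k/2}+\sum_{y=1}^{y_k}e^{-(y-1)/2}\,\ind_{\{H_k<y\}}
\]
into \eqref{eq:X}. By \eqref{eq:claim},
\[
\sum_k\E X_k\le3K^{-1/2}\Big(\sum_k\tau_ke^{-K(k+1)/48}+C_0\Delta\sum_{y\ge1}y^3e^{-(y-1)/2}\Big).
\]
The first series converges because $K\ge48$. Fix $K$ so large that the coefficient of $\Delta$ is at most $1/2$. Then \eqref{eq:GX} and \eqref{eq:energy} give
\[
\sum_k\E G_k(q)\le\E q(0)+C-\frac\Delta2 .
\]
Together with \eqref{eq:sumdelta}, this proves \eqref{eq:v1}.
\end{proof}

We turn to the real flows, under Assumption \ref{ass}. A change of the unit of time leaves the stationary law, the products $\lambda_rq_r$ and the quantity $\Lambda\|q\|$ unchanged. We may therefore suppose that $\Lambda=1$ until Theorem \ref{thm:price} is proved.

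Let $(n(t))_{t\in\R}$ be the stationary chain, and write $q(t)=q(n(t))$. At each departure of class $r$, remove a flow chosen uniformly among those of that class. Each flow then leaves at rate $1/q_r(t)$. Every flow has finite age, because the chain visits the empty state at arbitrarily early times. Let $n_{r,k}$ be the number of class $r$ flows that arrive during $I_k$ and are present at time $0$. Let $\delta_{r,k}$ be the numbers given by Proposition \ref{prop:virtual} for the process $q_r$, and put
\[
\bar\delta_k=\sum_rw_r\lambda_r\delta_{r,k}.
\]

\begin{proposition}\label{prop:real}
For every $k\in\N_0$,
\begin{align*}
\sum_rw_r\,\E n_{r,k}\le{}&\sum_rw_r\lambda_r\,\E G_k(q_r)+\frac{\bar\delta_k}{20}\\
&+C(k+1)^6\Big(2^{-k}+d\,\E\big[(1+\log_2\|q\|)\,\ind_{\{\|q\|>2^k\}}\big]\Big).
\end{align*}
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_k$, $T=\tau_{k+1}$, $I=I_k$ and $\chi=\chi_k$, and apply $\chi$ to vectors coordinatewise. Put
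\[
\beta=\frac T\sigma=2K(k+2),\qquad\gamma_r(t)=\frac1{q_r(t)\vee\sigma},\qquad\theta=\frac1{1280\,\beta^5}.
\]

\noindent\emph{Step 1: a dominating population.}
Give each flow that arrives during $I$ a \emph{shadow}. Shadows have no effect on the chain. If a flow of class $r$ departs at time $t$, its shadow is removed at the same time with probability $q_r(t-)\gamma_r(t-)$. Otherwise the shadow stays, and is then removed at rate $\gamma_r$ by a clock of its own. Thus each shadow is removed at rate $\gamma_r(t)$ throughout its life, and it lives at least as long as its flow.

Let $Y_r(t)$ be the number of shadows of class $r$, for $t\in[-T,0]$. Then $Y_r(-T)=0$ almost surely and $n_{r,k}\le Y_r(0)$. In the filtration generated by the chain and the shadows, the processes
\[
M_r(t)=Y_r(t)-\int_{-T}^t\big(\lambda_r\ind_I(s)-\gamma_r(s)Y_r(s)\big)ds
\]
are martingales, and no two of them jump together. Since $\Lambda=1$, the births, the removals and their two compensators each have total mean at most $T$. Hence the sum of the total variations of the $M_r$ has mean at most $4T$.

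For a bounded family $g=(g_r(s))$, which need not be adapted, define the pathwise integral
\[
M(g)=\sum_r\int_{-T}^0g_r(s)\,dM_r(s).
\]
Variation of constants gives
\[
\sum_rw_rY_r(0)=\sum_rw_r\lambda_rG_k(q_r)+M(U),\qquad U_r(s):=w_r\exp\Big(-\int_s^0\gamma_r(u)\,du\Big).
\]
It remains to bound $\E M(U)$. This need not vanish, because $U_r(s)$ depends on the prices after time $s$.

\medskip\noindent\emph{Step 2: sampling the prices.}
Let $u_1,\dots,u_m$ be the points of an independent Poisson process of rate $1/\sigma$ on $[-T,0]$, and put $u_0=-T$. The number $m$ is Poisson with mean $\beta$. For a list $\mathbf v=(v_0,\dots,v_m)$ of vectors in $\R_+^R$, define
\begin{align*}
g^{\mathbf v}_r(s)&=w_r\prod_{j\ge1:\,u_j>s}\big(1-\chi(v_{j,r})\big)-w_r\prod_{j\ge1:\,u_j>s}\big(1-\chi(v_{0,r})\big),\\
h^{\mathbf v}_r&=w_r\Big(1\wedge\sum_{j=1}^m|\chi(v_{j,r})-\chi(v_{0,r})|\Big).
\end{align*}
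Then $|g_r^{\mathbf v}(s)|\le h_r^{\mathbf v}\le1$.

Let $\mathbf q=(q(u_0),\dots,q(u_m))$. By the product formula for a Poisson process, the average of $g_r^{\mathbf q}(s)$ over the sampling times is $U_r(s)-w_re^{s\gamma_r(-T)}$. The subtracted term is bounded and known at time $-T$, so its integral against $M_r$ has mean zero. By Fubini's theorem,
\begin{equation}\label{eq:sample}
\E M(U)=\E M(g^{\mathbf q}).
\end{equation}
We write $\E'$ for expectation conditional on the sampling times. The Cauchy--Schwarz inequality, $w_r^2\le w_r$ and \eqref{eq:v2} give
\begin{equation}\label{eq:var}
T\,\E'\sum_r\lambda_r(h_r^{\mathbf q})^2\le m^2\beta(2+\beta)^2\,\bar\delta_k .
\end{equation}

\noindent\emph{Step 3: an exponential bound for a fixed list.}
Define
\[
Z(\mathbf v)=\theta M(g^{\mathbf v})-8\theta^2T\sum_r\lambda_r(h_r^{\mathbf v})^2.
\]
We claim that for every deterministic list $\mathbf v$,
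\begin{equation}\label{eq:exp}
\E' e^{Z(\mathbf v)}\le1 .
\end{equation}
Drop the superscripts and put $\xi_r(s)=\theta g_r(s)+4\theta^2h_r^2$. As $\theta\le1/4$, we have $|\xi_r(s)|\le2\theta h_r\le1$. Let $\phi(x)=e^x-1-x$. The exponential supermartingale of the birth and removal processes gives $\E'e^{M(\xi)-\Phi}\le1$, where
\[
\Phi=\sum_r\int_{-T}^0\big(\lambda_r\ind_I\,\phi(\xi_r)+\gamma_rY_r\,\phi(-\xi_r)\big)ds .
\]
The definition of $M_r$ and the inequality $Y_r(0)\ge0$ show that
\[
\int_{-T}^0\gamma_rY_r\,ds\le\lambda_rT+M_r(0).
\]
Since $\phi(x)\le x^2$ for $|x|\le1$, it follows that
\[
\Phi\le4\theta^2\sum_rh_r^2\big(2\lambda_rT+M_r(0)\big).
\]
On the other hand $M(\xi)=\theta M(g)+4\theta^2\sum_rh_r^2M_r(0)$. Thus $M(\xi)-\Phi\ge Z(\mathbf v)$, which proves \eqref{eq:exp}.

\medskip\noindent\emph{Step 4: a net of prices.}
This is the only step that uses Assumption \ref{ass}(B). For $i\ge k$, let $\mathcal N_i$ be a maximal $2^{-i}$-separated subset of
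\[
\{v\in V\cap\R_+^R:\ 2^i<\|v\|\le2^{i+1}\}.
\]
Comparing volumes in $V$ gives $|\mathcal N_i|\le(1+2^{2i+2})^d\le8^{d(i+1)}$. Let $\mathcal N=\{0\}\cup\bigcup_{i\ge k}\mathcal N_i$. Put $b(0)=0$, and $b(v)=4d(i+1)$ for $v\in\mathcal N_i$. Then
\begin{equation}\label{eq:kraft}
\sum_{v\in\mathcal N}e^{-b(v)}\le1+\sum_{i\ge k}e^{-(i+1)}\le1+2^{-k}.
\end{equation}

We round each $v\in V\cap\R_+^R$ to a point $\hat v\in\mathcal N$. If $\|v\|\le\sigma$, take $\hat v=0$; in this case $\chi(\hat v)=\chi(v)$. If $2^i<\|v\|\le2^{i+1}$ with $i\ge k$, take a nearest point of $\mathcal N_i$, breaking ties in a fixed order. Since $\chi$ is Lipschitz with constant $1/\sigma$, in both cases
\begin{equation}\label{eq:round}
\|\chi(\hat v)-\chi(v)\|\le\sigma^{-2},\qquad b(\hat v)\le4d\,(1+\log_2\|v\|)\,\ind_{\{\|v\|>2^k\}}.
\end{equation}

Let $\hat{\mathbf q}=(\hat q_0,\dots,\hat q_m)$ be the list obtained by rounding $\mathbf q$. By Jensen's inequality, \eqref{eq:exp} and \eqref{eq:kraft},
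\[
\E'\Big[Z(\hat{\mathbf q})-\sum_{j=0}^mb(\hat q_j)\Big]\le\log\sum_{\mathbf v\in\mathcal N^{m+1}}e^{-\sum_jb(v_j)}\,\E'e^{Z(\mathbf v)}\le(m+1)2^{-k}.
\]
Each $q(u_j)$ has the stationary law under $\E'$. Writing
\[
b_*=2^{-k}+4d\,\E\big[(1+\log_2\|q\|)\,\ind_{\{\|q\|>2^k\}}\big],
\]
we conclude that
\begin{equation}\label{eq:net}
\E'M(g^{\hat{\mathbf q}})\le8\theta T\,\E'\sum_r\lambda_r(h_r^{\hat{\mathbf q}})^2+\frac{(m+1)\,b_*}\theta .
\end{equation}

\noindent\emph{Step 5: conclusion.}
By \eqref{eq:round},
\[
|g_r^{\mathbf q}(s)-g_r^{\hat{\mathbf q}}(s)|\le2m\sigma^{-2}\qquad\text{and}\qquad(h_r^{\hat{\mathbf q}})^2\le(h_r^{\mathbf q})^2+4m\sigma^{-2}.
\]
In view of the total variation bound in Step 1, replacing $\hat{\mathbf q}$ by $\mathbf q$ on both sides of \eqref{eq:net} costs at most $(8+32\theta)mT\sigma^{-2}\le16m\beta2^{-k}$. With \eqref{eq:var}, this gives
\[
\E'M(g^{\mathbf q})\le8\theta m^2\beta(2+\beta)^2\,\bar\delta_k+\frac{(m+1)\,b_*}\theta+16m\beta2^{-k}.
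\]
Now average over the sampling times. Since $\beta\ge2$, we have $\E m^2\le2\beta^2$ and $(2+\beta)^2\le4\beta^2$. By \eqref{eq:sample} and the choice of $\theta$,
\[
\E M(U)\le64\,\theta\beta^5\,\bar\delta_k+C\beta^6b_*=\frac{\bar\delta_k}{20}+C\beta^6b_*.
\]
As $\beta\le C(k+1)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]
Recall that $\Lambda=1$. The mean number of arrivals in $[-\tau_0,0]$ is $K$, so
\[
\sum_rw_r\,\E n_r\le K+\sum_{k\ge0}\sum_rw_r\,\E n_{r,k}.
\]
Apply \eqref{eq:v1} to $q_r$, multiply by $w_r\lambda_r$ and sum over $r$. This gives
\[
\sum_{k\ge0}\Big(\sum_rw_r\lambda_r\,\E G_k(q_r)+\frac{\bar\delta_k}{20}\Big)\le\sum_rw_r\lambda_r\,\E q_r+C .
\]
The left side is the sum over $k$ of the first two terms in the bound of Proposition \ref{prop:real}. For the remaining terms, note that $\sum_k(k+1)^62^{-k}<\infty$, and that
\[
\sum_{k:\,2^k<x}(k+1)^6\le(1+\log_2x)^7\qquad\text{for }x>1.
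\]
Their sum is therefore at most $C+C\,d\,\E\log^8(e+\|q\|)$. Since $d\ge1$, the additive constants can be absorbed in the last term, and \eqref{eq:price} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
Part (A) of Assumption \ref{ass} was checked in Section \ref{sec:prices}. By \eqref{eq:q}, the prices lie in the row space of the matrix $(a_{lr}/w_r)$. This matrix is obtained from $A$ by rescaling rows and columns, so it has rank $d$, and (B) holds. By \eqref{eq:q} and \eqref{eq:ident} we have $\Lambda\|q\|\le\Gamma W$. Thus (C) follows from Section \ref{sec:classical}.

The function $x\mapsto\log^8(e^8+x)$ is concave on $\R_+$. Theorem \ref{thm:price}, the identities \eqref{eq:ident} and Jensen's inequality give
\begin{equation}\label{eq:boot}
(1-\rho)\,\E W\le\sum_l(1-\rho_l)\,\E p_l=\sum_rw_r\big(\E n_r-\lambda_r\E q_r\big)\le C\,d\,\log^8\big(e^8+\Gamma\,\E W\big).
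\end{equation}
Put $z=\Gamma\,\E W$, which is finite, and $B=\Gamma d/(1-\rho)$. Then \eqref{eq:boot} implies $z\le CB\sqrt{1+z}$, and hence $\sqrt{1+z}\le1+CB$. It follows that
\[
\log(e^8+z)\le C\log(e+B)=CL.
\]
Substituting this into \eqref{eq:boot} proves both inequalities in \eqref{eq:main}.
\end{proof}

\end{document}
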